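\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SHom}{\mathcal{H}\!om}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hI}{\widehat I}
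\newcommand{\hIC}[1]{\widehat{\mathcal I}_{#1}\mathcal C^*}
\newcommand{\IC}[1]{\mathcal I_{#1}\mathcal C^*}
\newcommand{\IS}[1]{\mathcal I^{#1}\mathcal S^*}

\begin{document}

\title{Sheafifying the intersection cap product:\\ singular and sheaf-theoretic duality over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We realize the singular intersection cap product as a morphism in the derived category of sheaves. It follows that singular and sheaf-theoretic Poincar\'e duality agree over a Dedekind domain on locally torsion free pseudomanifolds, as Friedman and McClure expected. After a change in the definition of intersection cochains that is invisible over a field, we prove the same for every commutative ring and every stratified pseudomanifold, with no compactness, orientability, or torsion hypothesis. Without that change, the torsion hypothesis is shown to be necessary. We also identify the Friedman--McClure cap product with the blown-up cap product.
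\end{abstract}

\section{Introduction}

There are two familiar reasons why the cohomology of a closed oriented $n$-manifold is isomorphic to its homology. One is that the cap product with the fundamental class is an isomorphism. The other is that the sheaves of singular cochains and of singular chains, suitably indexed, both resolve the constant sheaf. The first map is defined globally on chains and the second is determined by local data, so it takes an argument to see that they are equal.

The same question arises on a stratified pseudomanifold $X$. Goresky and MacPherson established duality for intersection homology by PL methods \cite{GM1} and then by sheaf theory \cite{GM2}. Friedman and McClure later obtained it from a cap product \cite{FM13,Book}, defined on the linear dual $I_{\bar p}S^*(X;R)=\Hom(I^{\bar p}S_*(X;R),R)$ of the singular intersection chains. In \cite[Theorem 6.1]{FM} they compared the two approaches. Let $\IC{\bar p}$ and $\IS{D\bar p}$ be the sheaves of intersection cochains and of intersection chains of the complementary perversity. Let $\OO:\IC{\bar p}\to\IS{D\bar p}$ be the morphism that takes the cocycle $1$ to the orientation class over the regular part of $X$. Their theorem says that the map
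\[
\PD(\alpha)=(-1)^{in}\,\alpha\cap\Gamma,\qquad \alpha\in I_{\bar p}H^i(X;R),
\]
is induced by $\OO$, provided that $X$ is compact and oriented and that $R$ is a field.

Their proof passes through double duals, and this is why it needs a field. They state the expectation that the result holds over a Dedekind domain when $X$ is locally torsion free, and they suggest that a proof may require a sheafification of the cap product, which they were unable to construct. We construct one here. We then remove the remaining hypotheses on $X$ and on the ring.

Here are the main results and the plan of the paper. The symbols $\sigma$ and $\sigma'$ denote the maps to hypercohomology that take a cochain or a chain to its germs.

\paragraph{The cap product and Poincar\'e duality.}
Sections \ref{S: background}--\ref{S: particular} set up the passage from chains and cochains to sheaves. Sections \ref{S: cap} and \ref{S: duality} contain the proof of the following theorem.

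\begin{theorem}\label{T: A}
Let $R$ be a Dedekind domain and $X$ an $n$-dimensional stratified pseudomanifold, not necessarily compact.
\begin{enumerate}
\item Whenever the Friedman--McClure cap product
\[
I_{\bar q}H^i(X,V)\otimes I^{\bar r}H_j(X,V\cup W)\to I^{\bar s}H_{j-i}(X,W)
\]
is defined, it is induced, for all open $V$ and $W$, by a single morphism $\IC{\bar q}\otimes^L\IS{\bar r}\to\IS{\bar s}$ in the derived category. This is the only morphism that restricts to multiplication over the regular part.
\item If $X$ is $R$-oriented and locally $(\bar p,R)$-torsion free, then
\[
\begin{CD}
I_{\bar p}H_c^i(X;R)@>{\PD}>> I^{D\bar p}H_{n-i}(X;R)\\
@V{\sigma}VV @VV{\sigma'}V\\
\HH_c^i(X;\IC{\bar p})@>{\OO}>>\HH_c^i(X;\IS{D\bar p})
\end{CD}
\]
is a commutative diagram of isomorphisms. So is the corresponding diagram with closed supports and Borel--Moore intersection homology.
\end{enumerate}
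\end{theorem}

\paragraph{Removing the hypotheses.}
An intersection chain is a chain $\xi$ such that $\xi$ and $\bd\xi$ are allowable. We dualize this definition instead of the complex it produces. Let $B^*$ consist of the cochains that vanish on all $\bar p$-allowable simplices, let $\Sigma$ be the singular set, and put
\[
\hI_{\bar p}S^*(X;R)=S^*(X,\Sigma;R)/(B^*+dB^*).
\]
Over a field this is exactly $I_{\bar p}S^*(X;R)$. In the setting of Theorem \ref{T: A}(2) the two complexes have the same cohomology.

By a \emph{local cap product} we mean a chain-level pairing that commutes with inclusions of open sets and for which $1$ acts as the identity on the regular part. The chain complexes may be replaced by naturally quasi-isomorphic ones; see Definition \ref{D: local}. Let $\mc O$ be the $R$-orientation sheaf of $X-\Sigma$.

\begin{theorem}\label{T: B}
Let $R$ be any commutative ring, $X$ any $n$-dimensional stratified pseudomanifold, and $\bar p$ any perversity.
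\begin{enumerate}
\item The sheafification $\hIC{\bar p}$ of $\hI_{\bar p}S^*$ is a Deligne sheaf of perversity $D\bar p$.
\item If $\bar s\geq\bar r+D\bar p$, then for every local system $\mc E$ on $X-\Sigma$ there is a local cap product inducing
\[
\hI_{\bar p}H^i(X;R)\otimes I^{\bar r}H_j(X;\mc E)\to I^{\bar s}H_{j-i}(X;\mc E).
\]
All local cap products induce the same pairing, namely that given by the Goresky--MacPherson sheaf product. It can be computed by the blown-up cap product of Chataur, Saralegi-Aranguren, and Tanr\'e, and also by the Friedman--McClure cap product whenever that is defined.
\item There is a commutative diagram of isomorphisms
\[
\begin{CD}
\hI_{\bar p}H_c^i(X;R)@>{\PD}>> I^{D\bar p}H_{n-i}(X;\mc O)\\
@V{\sigma}VV @VV{\sigma'}V\\
\HH_c^i(X;\hIC{\bar p})@>{\OO}>>\HH_c^i(X;\IS{D\bar p}(\mc O)),
\end{CD}
\]
and likewise with closed supports.
\end{enumerate}
\end{theorem}

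\paragraph{Two obstructions.}
Section \ref{S: sharp} shows that Theorem \ref{T: A} cannot be improved in two respects. If $X$ is not locally $(\bar p,R)$-torsion free, then for the linear dual $I_{\bar p}S^*$ there is no morphism $\OO$, invertible or not, and no local cap product that could define $\PD$ (Theorem \ref{T: sharp}). Also, in positive dimensions $\OO$ is never represented by a chain map of sheaves $\IC{\bar p}\to\IS{D\bar p}$, even for a manifold and a field (Proposition \ref{P: strict}).

\paragraph{Products and Verdier duality.}
In Section \ref{S: products} we deduce that, on a compact oriented PL pseudomanifold satisfying the torsion hypothesis, the integral cup product is Poincar\'e dual to the geometric intersection product. We also relate the cap product to Verdier duality over any ring.

\paragraph{Other related work.}
For oriented pseudomanifolds, the blown-up cap product is known to give duality isomorphisms over every commutative ring \cite{CSTpd,ST}. Over a principal ideal domain, \cite{CSTsheaf} identifies the blown-up cochains with Deligne sheaves and, for PL pseudomanifolds, relates their cap product to Verdier duality. Those results concern a different cochain complex, and they do not compare the Friedman--McClure cap product with either the blown-up or the sheaf product. For ordinary homology, comparisons of cap products are due to Sklyarenko (see \cite[Remark 1.2]{FM}) and Hanamura \cite{Han}.

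Several of our tools are borrowed. Lemma \ref{L: rigid} is the usual uniqueness principle for maps of Deligne sheaves \cite{GM2,Bo,F10}. Proposition \ref{P: chains} is a concrete form of Lurie's correspondence between sheaves and cosheaves \cite[Theorem 5.5.5.1]{Lu}. Lemma \ref{L: operators} is a simplex-by-simplex version of the construction by which Friedman proved that intersection chains are homotopically fine \cite[Proposition 3.5]{F07}. The algebraic device of dividing by $B^*+dB^*$ is used by Grigor'yan, Lin, Muranov, and Yau to define path cohomology \cite{GLMY}. The role of torsion in the links was discovered by Goresky and Siegel \cite{GS} and is studied further in \cite{Fts,STvar}.

\section{Conventions and background}\label{S: background}

Throughout, $R$ is a nonzero commutative ring with unit, and $X$ is a second countable $n$-dimensional stratified topological pseudomanifold \cite[Section 2.4]{Book}, possibly with codimension one strata. (Every paracompact pseudomanifold is a disjoint union of these.) Thus $X$ is locally compact and metrizable, and its small inductive dimension $\ind X$ is at most $n$. We write $\Sigma=X^{n-1}$ and $U_1=X-\Sigma$. A perversity is any function $\bar p$ from the singular strata to $\Z$, and $D\bar p(Z)=\codim Z-2-\bar p(Z)$.

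We work in the unbounded derived category $D(X)$ of sheaves of $R$-modules \cite{Sp}. For $K\subset X$ open or closed, $\mc F_K$ is the restriction of $\mc F$ to $K$, extended by zero.

\paragraph{Signs.}
Chains of degree $j$ are placed in cohomological degree $-j$. As in \cite{FM}, the differential of a $\Hom$ complex is $df=d\circ f-(-1)^{|f|}f\circ d$, and the differential of $\mc F[-n]$ is $(-1)^nd$.

\subsection{Intersection homology}

Let $\mc E$ be a local system of $R$-modules on $U_1$. For open $U\subset X$, let $\bar S_*(U;\mc E)$ be the complex of finite sums $\sum e_\tau\tau$, where $\tau$ is a singular simplex of $U$ and $e_\tau$ is a section of $\tau^*\mc E$ over $\tau^{-1}(U_1)$ \cite{F07}. For the constant system we use only constant sections, so that $\bar S_*(U;R)=S_*(U,U\cap\Sigma;R)$, as in \cite[Section 6.2]{Book}.

An $i$-simplex $\tau$ is \emph{$\bar p$-allowable} if $\tau^{-1}(Z)$ lies in the $(i-D\bar p(Z)-2)$-skeleton of $\Delta^i$ for each singular stratum $Z$. The complex $I^{\bar p}S_*(U;\mc E)$ consists of the $\xi\in\bar S_*(U;\mc E)$ such that $\xi$ and $\bd\xi$ involve only allowable simplices.

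Let $U\cong\R^m\times cL$ be a distinguished neighborhood of a point of a singular stratum $Z$, and let $a=D\bar p(Z)$. The cone formula \cite[Theorem 6.2.13]{Book}, \cite{F07} says that, for any coefficients,
\begin{equation}\label{E: cone}
\begin{aligned}
&I^{\bar p}H_i(L)\cong I^{\bar p}H_i(U-Z)\xrightarrow{\ \cong\ }I^{\bar p}H_i(U)&&\text{for } i\leq a,\\
&I^{\bar p}H_i(U)=0&&\text{for } i>a.
\end{aligned}
\end{equation}
If $R$ is a Dedekind domain, then $I^{\bar p}H_a(L;R)$ is finitely generated \cite[Corollary 6.3.40]{Book}. We call $X$ \emph{locally $(\bar p,R)$-torsion free} if this module is torsion free for all $Z$ and $L$.

\subsection{Deligne sheaves}

Let $i_Z$ be the inclusion of a singular stratum. We say that $\mc F\in D(X)$ \emph{has stalks $\leq\bar a$} if $i_Z^*\mc F$ has cohomology only in degrees $\leq\bar a(Z)$ for each $Z$. We say that it \emph{has costalks $\geq\bar a$} if $i_Z^!\mc F$ has cohomology only in degrees $\geq\bar a(Z)$ for each $Z$.

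\begin{lemma}\label{L: rigid}
Suppose that $\mc G$ has costalks $\geq\bar a+2$. Then the restriction
\[
\Mor_{D(X)}(\mc F,\mc G)\to\Mor_{D(U_1)}(\mc F|_{U_1},\mc G|_{U_1})
\]
is injective if $\mc F$ has stalks $\leq\bar a+1$, and it is bijective if $\mc F$ has stalks $\leq\bar a$.
\end{lemma}

\begin{proof}
Let $j:X-X^m\to X-X^{m-1}$ be the inclusion, with closed complement $i$. Over $X-X^{m-1}$ there is an exact sequence
\[
\Mor(i^*\mc F,i^!\mc G)\to\Mor(\mc F,\mc G)\to\Mor(j^*\mc F,j^*\mc G)\to\Mor(i^*\mc F,i^!\mc G[1]).
\]
For degree reasons, the first group is zero under the first hypothesis, and both outer groups are zero under the second. Now use descending induction on $m$.
\end{proof}

A \emph{Deligne sheaf} of perversity $\bar a$ with coefficients $\mc E$ is a complex with stalks $\leq\bar a$ and costalks $\geq\bar a+2$, together with an isomorphism of its restriction to $U_1$ with $\mc E$. This is a standard reformulation of the axioms in \cite{GM2,F10}. By the lemma, two Deligne sheaves with the same perversity and coefficients are uniquely isomorphic. Derived tensor products add upper bounds on stalks. So for $\bar a+\bar r\leq\bar s$, multiplication over $U_1$ extends uniquely to a pairing from Deligne sheaves of perversities $\bar a$ and $\bar r$ to one of perversity $\bar s$. This is the \emph{Goresky--MacPherson product}.

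Let $\mc S^{\bar p}(\mc E)$ be the sheafification of $U\mapsto I^{\bar p}S_*(X,X-\bar U;\mc E)$, and let $\IS{\bar p}(\mc E)=\mc S^{\bar p}(\mc E)[-n]$. We use Friedman's theorem that
\begin{equation}\label{E: Deligne}
\IS{\bar p}(\mc E)\ \text{ is a Deligne sheaf of perversity $\bar p$ with coefficients }\mc E\otimes\mc O.
\end{equation}
In particular its cohomology sheaves vanish in negative degrees. See \cite{F07}, \cite[Theorem 3.6]{F10}, and \cite[Section 4.3]{FM}. This is a statement about the underlying sheaves of abelian groups. Its proof uses excision, stratified homotopy invariance, and \eqref{E: cone}, which hold for all coefficients.

\section{Chain systems and hypercohomology}\label{S: systems}

The Friedman--McClure cap product becomes strictly natural only after the chain complex is enlarged. We therefore need to sheafify complexes that are more general than $I^{\bar p}S_*$.

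\begin{definition}\label{D: system}
A \emph{chain system} $F$ is a chain complex $F(X)$ with subcomplexes $F(U)$, one for each open $U\subset X$, such that:
\begin{enumerate}
\item[(a)] $F(\emptyset)=0$, $F(U\cap V)=F(U)\cap F(V)$, and $F$ takes directed unions to unions;
\item[(b)] the inclusion $F(U)+F(V)\to F(U\cup V)$ is a quasi-isomorphism;
\item[(c)] $H_j(F(X,X-x))=0$ for $j>n$ and $x\in X$.
\end{enumerate}
Here $F(U,V)=F(U)/F(V)$. A \emph{quasi-isomorphism} of chain systems is a chain map that restricts to a quasi-isomorphism for each open set.
\end{definition}

Given (a), condition (b) says that the Mayer--Vietoris square is a homotopy pushout. So it is invariant under quasi-isomorphism.

Let $\mc F$ be the sheafification of $U\mapsto F(X,X-\bar U)$. By (a), $\mc F$ is a quotient of the constant sheaf with stalk $F(X)$, and $\mc F_x=F(X,X-x)$. An element of $F(U)$ gives a section of $\mc F$ with compact support in $U$. Conversely, if $\mc F$ is a complex of $c$-soft sheaves with no cohomology below degree $-n$, then $U\mapsto\Gamma_c(U;\mc F)$ is a chain system whose sheaf is $\mc F$.

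Put $F^\infty=\varprojlim_KF(X,X-K)$, where $K$ runs over the compact sets. For $F=I^{\bar p}S_*$, we take the homology of $F^\infty$ as the definition of Borel--Moore intersection homology $I^{\bar p}H^\infty_*(X)$; compare \cite{ST}. Taking germs gives maps
\begin{align*}
\sigma'&:H_j(F(X,X-L))\to\HH_c^{-j}(L;\mc F)\qquad (L\subset X\text{ closed}),\\
\sigma'&:H_j(F^\infty)\to\HH^{-j}(X;\mc F),
\end{align*}
which are natural in $F$.

\begin{proposition}\label{P: chains}
The maps $\sigma'$ are isomorphisms. If $\mc F\to\mc J$ is an injective resolution, then $F\to\Gamma_c(-;\mc J)$ is a quasi-isomorphism of chain systems.
\end{proposition}

\begin{proof}
By (c) we can take $\mc J$ bounded below. For compact $K$, let $Q(K)$ be the mapping cone of $F(X,X-K)\to\Gamma(K;\mc J)$. It is acyclic if $K$ is empty or a point. By (a), (b), and the $c$-softness of $\mc J$, the groups $H^*Q(K)$ have Mayer--Vietoris sequences for pairs of compact sets. They also take decreasing intersections to direct limits.

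We show that $Q(K)$ is acyclic by induction on $\ind K$. Suppose $0\neq q\in H^*Q(K)$. By Zorn's lemma and the limit property, there is a minimal compact $K_0\subset K$ on which $q$ is nonzero. It has at least two points. Choose a relatively open $W\subset K_0$ that contains one of them, whose closure omits another, and whose frontier has smaller inductive dimension than $K_0$. Then $q$ vanishes on $\bar W$ and on $K_0-W$, and $Q$ is acyclic on their intersection. Mayer--Vietoris gives $q|_{K_0}=0$, a contradiction.

Now let $U$ be open with compact closure $K$. By (a) and (b), $F(U)$ maps quasi-isomorphically to the kernel of the surjection
\[
F(X,X-K)\to F(X,X-(K-U)).
\]
The kernel of the surjection $\Gamma(K;\mc J)\to\Gamma(K-U;\mc J)$ is $\Gamma_c(U;\mc J)$. So $F(U)\to\Gamma_c(U;\mc J)$ is a quasi-isomorphism. Passing to directed unions gives this for all $U$, and passing to quotients gives the assertion for closed $L$.

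Finally, exhaust $X$ by compact sets $K_m$. The towers $F(X,X-K_m)$ and $\Gamma(K_m;\mc J)$ have surjective maps and are termwise quasi-isomorphic. So their limits are quasi-isomorphic.
\end{proof}

For cochains we need less. Let $A$ be a presheaf of complexes with sheafification $\mc A$, and write $A(W,V)$ for the kernel of $A(W)\to A(V)$. Taking germs gives maps
\[
\sigma:H^i(A(W,V))\to\HH^i_{W-V}(W;\mc A),
\]
natural in $A$. Compactly supported cohomology is $\varinjlim_KH^i(A(X,X-K))$, and $\sigma$ takes it to $\HH_c^i(X;\mc A)$. We call $A$ a \emph{cochain system} if it is nonnegatively graded and comes with a cocycle $1\in A^0(U_1)$ that induces a quasi-isomorphism $R\to\mc A|_{U_1}$.

\section{The singular complexes}\label{S: particular}

\subsection{Cutting simplices into small pieces}

Call an affine map $f:\Delta^j\to\Delta^i$ \emph{transverse} if, for each $c\geq1$, the preimage of the $(i-c)$-skeleton lies in the $(j-c)$-skeleton. If $\tau$ is allowable and $f$ is transverse, then $\tau f$ is allowable.

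An \emph{affine operator} $g$ of degree $m$ assigns to each singular $i$-simplex $\tau$ an integral chain $g^\tau=\sum n_ff$ of affine $(i+m)$-simplices in $\Delta^i$. It acts on $\bar S_*(U;\mc E)$, for all $U$ and $\mc E$, by $g(e\tau)=\sum n_f(f^*e)\,\tau f$. Affine operators can be composed, and $\bd$ is one of them. We call $g$ \emph{admissible} if both $g$ and $[\bd,g]=\bd g-(-1)^mg\bd$ involve only transverse simplices. An admissible operator preserves intersection chains, since $\bd g\xi=[\bd,g]\xi\pm g\bd\xi$.

\begin{lemma}\label{L: operators}
Let $\{U_k\}$ be an open cover of $X$. There are admissible operators $g_k$ of degree $0$ and $h$ of degree $1$ with the following properties. For each $\tau$, only finitely many $g_k^\tau$ are nonzero, and $\tau$ maps the simplices of $g_k^\tau$ into $U_k$. The sum $g=\sum_kg_k$ satisfies $g-1=\bd h+h\bd$.
\end{lemma}

\begin{proof}
As $X$ is paracompact, there are an open cover $\mc V$ and indices $k(x)$, $x\in X$, such that every member of $\mc V$ containing $x$ lies in $U_{k(x)}$. Call a set small if it lies in a member of $\mc V$.

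By induction on $i$, choose for each $\tau:\Delta^i\to X$ a linear triangulation $\Lambda_\tau$ of $\Delta^i$ that extends the triangulations chosen for the faces of $\tau$ and whose simplices have small image. To make the extension, cut off a collar of $\bd\Delta^i$ so thin that the cell over each boundary simplex has small image. Subdivide the inner part finely. Then triangulate the collar cells by coning, in order of dimension, without changing $\bd\Delta^i$.

The $i$-simplices of the barycentric subdivision $\Lambda'_\tau$ have the form $[b_0,\dots,b_i]$, where $b_j$ is the barycenter of a $j$-simplex of $\Lambda_\tau$. Let $g^\tau$ be their sum, with signs given by the orientation of $\Delta^i$. Let $g_k^\tau$ be the part of this sum for which $k(\tau(b_0))=k$. The finiteness and support properties are clear.

A point of $[b_0,\dots,b_i]$ whose last nonzero coordinate is at $b_j$ lies in the interior of a $j$-simplex of $\Lambda_\tau$. It can therefore lie in the $(i-c)$-skeleton of $\Delta^i$ only if $j\leq i-c$. This shows that both $[b_0,\dots,b_i]$ and $[b_1,\dots,b_i]$ are transverse. In $[\bd,g_k]^\tau$, the faces containing $b_0$ cancel: either in pairs, or against $g_k\bd$ if they lie in $\bd\Delta^i$. Only faces $[b_1,\dots,b_i]$ remain. So $g_k$ is admissible.

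To define $h$, triangulate $\Delta^i\times[0,1]$ inductively. Use $\Delta^i$ on the bottom, $\Lambda'_\tau$ on the top, and the triangulations already built on the sides. Cone these off from the center, ordering the new vertex last. Let $h^\tau$ be the projection to $\Delta^i$ of the fundamental chain, oriented so that $\bd h+h\bd=g-1$. The preimage in the prism of the $(i-c)$-skeleton is a subcomplex of dimension at most $i+1-c$. So the simplices of $h^\tau$ are transverse, as are those of $[\bd,h]=g-1$.
\end{proof}

\begin{corollary}
$U\mapsto I^{\bar p}S_*(U;\mc E)$ is a chain system, and its sheaf is $\mc S^{\bar p}(\mc E)$.
\end{corollary}

\begin{proof}
Condition (a) is immediate and (c) follows from \eqref{E: Deligne}. For (b), apply the lemma to the cover $\{U,V\}$ of $U\cup V$. Then $g$ maps into $I^{\bar p}S_*(U)+I^{\bar p}S_*(V)$ and $h$ preserves this subcomplex, so the inclusion is a chain homotopy equivalence.
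\end{proof}

\subsection{Two complexes of intersection cochains}

Let $\bar S^*(U)=S^*(U,U\cap\Sigma;R)$, and let $B^*(U)\subset\bar S^*(U)$ consist of the cochains that vanish on all $\bar p$-allowable simplices. We have two cochain systems:
\[
\hI_{\bar p}S^*(U)=\bar S^*(U)/(B^*(U)+dB^*(U)),\qquad I_{\bar p}S^*(U)=\Hom_R(I^{\bar p}S_*(U;R),R).
\]
We use the second only when $R$ is a Dedekind domain. Their sheafifications are $\hIC{\bar p}$ and $\IC{\bar p}$. Over $U_1$ both are the ordinary singular cochains.

Evaluation on intersection chains gives a map $\kappa:\hI_{\bar p}S^*\to I_{\bar p}S^*$. Over a field it is an isomorphism. Indeed, $I^{\bar p}S_i$ is the kernel of the boundary map from allowable $i$-chains to $(i-1)$-chains modulo allowable ones, and $\hI_{\bar p}S^i$ is the cokernel of the transpose.

\begin{proposition}\label{P: descent}
For both cochain systems, $\sigma$ is an isomorphism for every pair $V\subset W$ of open sets, and hence also with compact supports.
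\end{proposition}

\begin{proof}
Let $A$ be either system. Its restriction maps are surjective. This is clear for $\hI_{\bar p}S^*$. For $I_{\bar p}S^*$ it holds because $I^{\bar p}S_i(W)/I^{\bar p}S_i(V)$ embeds in the free module $\bar S_i(W)/\bar S_i(V)$ and so is projective. By the five lemma we may assume $V=\emptyset$.

The transpose of an admissible operator $g$ acts on $A$. For $\hI_{\bar p}S^*$, this is because $g^*$ and $[\bd,g]^*$ preserve $B^*$, and $g^*d\beta=\pm dg^*\beta\pm[\bd,g]^*\beta$.

Let $\mc U=\{U_k\}$ be an open cover of $W$, and take the operators of Lemma \ref{L: operators} for this cover. Consider the augmented \v Cech double complex
\[
A(W)\to\check C^0(\mc U;A)\to\check C^1(\mc U;A)\to\cdots,
\]
with \v Cech differential $\delta$. Define
\[
(\rho\omega)_{k_0\dots k_{m-1}}=\sum_kg_k^*\,\omega_{kk_0\dots k_{m-1}}.
\]
This makes sense because $g_k$ takes chains in an open set $U$ to chains in $U\cap U_k$, and the sum is finite on each simplex. The same is true of $[\bd,g_k]$, so the computation above shows that the sum is well defined modulo $B^*+dB^*$. The usual calculation gives $\delta\rho+\rho\delta=g^*$.

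Take the spectral sequence whose $E_1$ term is the $\delta$-cohomology. The chain map $g^*$ acts as zero on $E_1$. It acts as the identity on $E_2$, because the homotopy $h^*$ commutes with $\delta$. So $E_2=0$, and $A(W)\to\operatorname{Tot}\check C^*(\mc U;A)$ is a quasi-isomorphism.

Now pass to the limit over covers. Let $\mc A\to\mc J$ be an injective resolution. The cone of the presheaf map $A\to\mc J$ is bounded below, and its cohomology presheaves sheafify to zero. On a paracompact space such presheaves have zero \v Cech cohomology \cite[II.5.10]{Go}. So the limiting \v Cech complex of $A$ is quasi-isomorphic to that of $\mc J$, and hence to $\Gamma(W;\mc J)$.
\end{proof}

\begin{proposition}\label{P: local}
\begin{enumerate}
\item For any $R$, the complex $\hIC{\bar p}$ is a Deligne sheaf of perversity $D\bar p$ with coefficients $R$.
\item If $R$ is a Dedekind domain, then $\IC{\bar p}$ has stalks $\leq D\bar p+1$ and costalks $\geq D\bar p+2$. It is a Deligne sheaf of perversity $D\bar p$ if and only if $X$ is locally $(\bar p,R)$-torsion free. In that case $\kappa$ induces isomorphisms on the cohomology of all open pairs.
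\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\cong\R^m\times cL$ be a distinguished neighborhood of $x=(0,v)\in Z$, and let $a=D\bar p(Z)$. By Proposition \ref{P: descent}, the stalk and costalk cohomology at $x$ are the direct limits of $H^*(A(U))$ and $H^*(A(U,U-Z))$. So the costalk bound follows if $H^i(A(U))\to H^i(A(U-Z))$ is bijective for $i\leq a$ and injective for $i=a+1$.

(1) Every class in $\hI_{\bar p}H^i(U)$ is represented by some $\alpha\in\bar S^i(U)$ such that $d\alpha$ vanishes on allowable simplices. The class is zero exactly when $\alpha$ agrees with a coboundary on allowable simplices.

Allowable simplices of dimension at most $a+1$ miss $Z$, and so do their faces. Extending cochains by zero, we see that $\hI_{\bar p}H^i(U)\to\hI_{\bar p}H^i(U-Z)$ is bijective for $i\leq a$.

Let $C$ be the cone operator given by the radial contraction of $U$ to $x$, with the apex as first vertex. Since $x\in\Sigma$, we have $\bd C+C\bd=1$ on $\bar S_*(U)$ in all degrees. Suppose that $\tau$ is an allowable $i$-simplex with $i\geq a+1$. For a stratum other than $Z$, the preimage under $C\tau$ is the cone on the preimage under $\tau$, with the apex removed. For $Z$ it is the cone including the apex, and this lies in the $(i-a-1)$-skeleton because $i-a-1\geq0$. So $C\tau$ is allowable. Hence $\alpha(\bd C\tau)=0$, that is, $\alpha(\tau)=(\alpha\circ C)(\bd\tau)$. This shows that $\hI_{\bar p}H^i(U)=0$ for $i>a$, and both bounds follow.

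(2) The chain complexes are projective, so we can apply the universal coefficient theorem to \eqref{E: cone}. It shows that restriction to $U-Z$ is bijective in degrees $\leq a$ and injective in degree $a+1$. It also shows that $I_{\bar p}H^i(U)=0$ for $i>a+1$, and that
\[
I_{\bar p}H^{a+1}(U)\cong\Ext(I^{\bar p}H_a(L;R),R).
\]
These groups do not change when $U$ is shrunk radially. For a finitely generated module $M$, the group $\Ext(M,R)$ vanishes if and only if $M$ is torsion free. This proves the first two assertions. A morphism of Deligne sheaves of the same perversity that is invertible over $U_1$ is invertible, by Lemma \ref{L: rigid}. So the last assertion follows from Proposition \ref{P: descent}.
\end{proof}

\section{Sheafification of the cap product}\label{S: cap}

\subsection{The construction}

Let $A$ be a cochain system, and let $F$ and $G$ be chain systems. A \emph{natural pairing} is a family of chain maps $\cap:A(U)\otimes F(U)\to G(U)$ such that
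\[
\alpha\cap\xi=(\alpha|_V)\cap\xi\qquad\text{for }V\subset U,\ \alpha\in A(U),\ \xi\in F(V).
\]
Let $V,W$ be open, and put $K=X-V$ and $L=X-W$. An element of $A(X,V)$ kills $F(V)$ and takes $F(W)$ into $G(W)$. By (b), $F(X)/(F(V)+F(W))$ is quasi-isomorphic to $F(X,V\cup W)$. We therefore get products
\begin{align}
H^i(A(X,V))\otimes H_j(F(X,V\cup W))&\to H_{j-i}(G(X,W)),\label{E: rel}\\
H^i(A(X))\otimes H_j(F^\infty)&\to H_{j-i}(G^\infty).\label{E: BM}
\end{align}

On the sheaf side, a morphism $\mc A\otimes^L\mc F\to\mc G$ is equivalent to its adjoint $\mu:\mc A\to R\SHom(\mc F,\mc G)$. A class $u\in\HH^i_K(X;\mc A)$ gives
\[
\mu(u)\in\HH^i_K(X;R\SHom(\mc F,\mc G))=\Mor_{D(X)}(\mc F_K,\mc G[i]).
\]
This morphism induces $\HH_c^{-j}(K\cap L;\mc F)\to\HH_c^{i-j}(L;\mc G)$. When $K=X$, it also induces $\HH^{-j}(X;\mc F)\to\HH^{i-j}(X;\mc G)$.

The difficulty in relating these constructions is that a cochain on $U$ cannot be capped with a germ of a chain, since the simplices of that chain may leave $U$. However, it can be capped with the germs of chains in $U$, and by excision these form a quasi-isomorphic subcomplex.

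\begin{theorem}\label{T: sheafify}
A natural pairing determines a morphism $\mu:\mc A\to R\SHom(\mc F,\mc G)$ such that
\[
\sigma'(\alpha\cap\xi)=\mu(\sigma\alpha)(\sigma'\xi)
\]
for all the products \eqref{E: rel} and \eqref{E: BM}. If $\alpha\in A(U)$ is a cocycle, then $\mu(\sigma\alpha)$ acts on the stalk cohomology at $x\in U$ as the map
\[
\alpha\cap:H_*(F(U,U-x))\to H_*(G(U,U-x)).
\]
\end{theorem}

\begin{proof}
Let $\mc F\langle U\rangle\subset\mc F$ be the subsheaf generated by the germs of elements of $F(U)$. By (a), its stalk is $F(U,U-x)$ for $x\in U$, and it is zero elsewhere. By (b), applied to $U$ and $X-x$, the inclusion $\mc F\langle U\rangle\subset\mc F_U$ is a quasi-isomorphism.

Fix a bounded below injective resolution $\mc G\to\mc J$, and define presheaves of complexes
\[
\mc T(U)=\Hom^*(\mc F_U,\mc J),\qquad T'(U)=\Hom^*(\mc F\langle U\rangle,\mc J).
\]
The first is the sheaf complex $\SHom^*(\mc F,\mc J)$, which represents $R\SHom(\mc F,\mc G)$. The restriction $\iota:\mc T\to T'$ is a quasi-isomorphism on each open set, so it sheafifies to a quasi-isomorphism $\mc T\to\mc T'$.

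For $\alpha\in A(U)$, the map $\alpha\cap:F(U)\to G(U)$ takes $F(U-x)$ into $G(U-x)$ for every $x$. It therefore descends to a sheaf homomorphism $\mc F\langle U\rangle\to\mc G$. Let $\lambda(\alpha)\in T'(U)$ be its composite with $\mc G\to\mc J$. By naturality, $\lambda:A\to T'$ is a map of presheaves, and by the Leibniz rule it is a chain map. We define $\mu$ by the diagram
\[
\mc A\xrightarrow{\ \lambda\ }\mc T'\xleftarrow[\ \simeq\ ]{\iota}\mc T.
\]
The statement about stalks follows at once.

Let $\alpha\in A^i(X,V)$ be a cocycle. The map $\iota:\mc T(X,V)\to T'(X,V)$ is the quasi-isomorphism
\[
\Hom^*(\mc F_K,\mc J)\to\Hom^*(\mc F/\mc F\langle V\rangle,\mc J).
\]
So we can write
\begin{equation}\label{E: key}
\lambda(\alpha)=f+db,
\end{equation}
with $f\in\Hom^i(\mc F_K,\mc J)$ a cocycle and $b\in\Hom^{i-1}(\mc F/\mc F\langle V\rangle,\mc J)$. Since $\sigma$ is natural for maps of presheaves, $f$ represents $\mu(\sigma\alpha)$.

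Let $\xi\in F(X)$ satisfy $\bd\xi\in F(V)+F(W)$. Its germs form a compactly supported cycle of $(\mc F/\mc F\langle V\rangle)|_L$. Applying \eqref{E: key} to this cycle gives
\[
\alpha\cap\xi=f(\xi)+d(b(\xi))\quad\text{in }\Gamma_c(L;\mc J).
\]
This is the required formula for \eqref{E: rel}. For \eqref{E: BM} we have $V=\emptyset$ and can take $f=\lambda(\alpha)$, so the formula holds on the level of sections.
\end{proof}

\subsection{Existence and uniqueness of local cap products}

\begin{definition}\label{D: local}
A \emph{local cap product of type $(\bar r,\bar s;\mc E)$} on a cochain system $A$ is a natural pairing $A\otimes F\to G$, together with zig-zags of quasi-isomorphisms of chain systems from $F$ to $I^{\bar r}S_*(-;\mc E)$ and from $G$ to $I^{\bar s}S_*(-;\mc E)$. We require that $1\cap$ induce the identity of $H_n(U_1,U_1-x;\mc E)$ for each $x\in U_1$.
\end{definition}

Through the zig-zags, \eqref{E: rel} and \eqref{E: BM} become products on intersection homology, and $\mu$ becomes a morphism
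\[
\mc A\to R\SHom(\mc S^{\bar r}(\mc E),\mc S^{\bar s}(\mc E)).
\]
Over $U_1$, both chain sheaves are canonically isomorphic to $(\mc E\otimes\mc O)[n]$. We call a morphism of this form \emph{unital} if over $U_1$ it takes $1$ to the identity.

\begin{theorem}\label{T: unique}
Fix $A$, $\bar r$, $\bar s$, and $\mc E$.
\begin{enumerate}
\item Every local cap product is induced by a unital morphism. If a unital morphism exists, then so does a local cap product.
\item If $\mc A$ has stalks $\leq\bar s-\bar r+1$, then there is at most one unital morphism. Hence all local cap products induce the same products on homology.
\item If $\mc A$ has stalks $\leq\bar s-\bar r$, then there is exactly one unital morphism. If moreover $\mc A$ is a Deligne sheaf of perversity at most $\bar s-\bar r$, this morphism is adjoint to the Goresky--MacPherson product.
\end{enumerate}
\end{theorem}

\begin{proof}
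Under the hypothesis of (2), $\mc A\otimes^L\IS{\bar r}(\mc E)$ has stalks $\leq\bar s+1$. Under that of (3), it has stalks $\leq\bar s$. So these parts follow from \eqref{E: Deligne} and Lemma \ref{L: rigid}. The first assertion of (1) is Theorem \ref{T: sheafify}.

Conversely, suppose we have a unital morphism. Let $\mc J'$ and $\mc J$ be injective resolutions of $\mc S^{\bar r}(\mc E)$ and $\mc S^{\bar s}(\mc E)$. Let $\mc K$ be a finite resolution of the constant sheaf $\Z$ by flat $c$-soft sheaves. Tensoring with $\mc K$ over $\Z$ makes any sheaf $c$-soft \cite[Proposition V.6.5]{Bo}. So tensoring a flat resolution of $\mc S^{\bar r}(\mc E)$ with $\mc K$ gives a bounded above complex $\mc F$ of flat $c$-soft sheaves, with a quasi-isomorphism $\mc F\to\mc J'$.

The unital morphism is adjoint to one that is represented by a chain map $\mc A\otimes\mc F\to\mc J$. This gives a natural pairing
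\[
A(U)\otimes\Gamma_c(U;\mc F)\to\Gamma_c(U;\mc J).
\]
The zig-zags are $I^{\bar r}S_*\to\Gamma_c(-;\mc J')\leftarrow\Gamma_c(-;\mc F)$ and $I^{\bar s}S_*\to\Gamma_c(-;\mc J)$, which consist of quasi-isomorphisms by Proposition \ref{P: chains}.
\end{proof}

\begin{remark}\label{R: compare}
Suppose that $A$ and $A'$ carry local cap products of the same type, and that $\mc A'$ has stalks $\leq\bar s-\bar r+1$. If $\phi:\mc A'\to\mc A$ is a morphism in $D(X)$ that preserves $1$, then $\mu\phi$ is unital, so $\mu'=\mu\phi$. Thus $\alpha'\cap\xi=\alpha\cap\xi$ whenever $\phi(\sigma\alpha')=\sigma\alpha$.
\end{remark}

We next show that the two cap products in the literature are local.

\subsection{The Friedman--McClure cap product}\label{S: FM}

Let $R$ be a Dedekind domain and use constant coefficients. We recall the construction of \cite[Section 7.2]{Book}. Given $\bar s$ and $\bar q$, there is a perversity $Q$ on $X\times X$, with $Q(Z\times Z)\leq\bar s(Z)+\bar q(Z)+2$, for which the cross product
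\[
\epsilon:I^{\bar s}S_*(U)\otimes I^{\bar q}S_*(U)\to I^QS_*(U\times U)
\]
and its relative versions are chain homotopy equivalences \cite[Theorem 6.4.14]{Book}.

The cap product is defined when the diagonal is allowable as a map from perversity $\bar r$ to perversity $Q$, so that it induces $\Delta:I^{\bar r}S_*(U)\to I^QS_*(U\times U)$. This condition implies $\bar s\geq\bar r+D\bar q$. Conversely, that inequality suffices if $X$ is locally $(\bar s,R)$-torsion free or locally $(\bar q,R)$-torsion free \cite[Section 7.2.2]{Book}. The cap product of $\alpha$ and $\xi$ is $(\id\otimes\alpha)\epsilon^{-1}\Delta\xi$, where $\epsilon^{-1}$ is a homotopy inverse and
\[
(\id\otimes\alpha)(y\otimes z)=(-1)^{|\alpha||y|}\alpha(z)\,y.
\]

\begin{proposition}\label{P: FM}
Whenever it is defined, this product is induced by a local cap product of type $(\bar r,\bar s;R)$ on $I_{\bar q}S^*$.
\end{proposition}

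\begin{proof}
To avoid choosing $\epsilon^{-1}$, we form the homotopy pullback
\begin{gather*}
F_j(U)=I^{\bar r}S_j(U)\oplus\big(I^{\bar s}S_*(U)\otimes I^{\bar q}S_*(U)\big)_j\oplus I^QS_{j+1}(U\times U),\\
\bd(\xi,\eta,\zeta)=(\bd\xi,\ \bd\eta,\ \Delta\xi-\epsilon\eta-\bd\zeta).
\end{gather*}
The projection $F(U)\to I^{\bar r}S_*(U)$ is surjective. Its kernel is a shift of the cone of $\epsilon$, so it is a quasi-isomorphism.

Condition (a) of Definition \ref{D: system} is clear for the first and third summands. For the second, the modules are projective and the inclusions induced by $U\subset X$ split in each degree. Hence
\[
I^{\bar s}S_*(U)\otimes I^{\bar q}S_*(U)=\big(I^{\bar s}S_*(U)\otimes I^{\bar q}S_*(X)\big)\cap\big(I^{\bar s}S_*(X)\otimes I^{\bar q}S_*(U)\big),
\]
and tensoring with a flat module preserves finite intersections. Conditions (b) and (c) are inherited from $I^{\bar r}S_*$.

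Put $\alpha\cap(\xi,\eta,\zeta)=(\id\otimes\alpha)\eta$. This is a natural pairing into $I^{\bar s}S_*$. Suppose that $\bd(\xi,\eta,\zeta)\in F(V)+F(W)$. Then $\eta$ is a cycle of $I^{\bar s}S_*(X,W)\otimes I^{\bar q}S_*(X,V)$. The chain $\zeta$ is a homology from $\epsilon\eta$ to $\Delta\xi$ relative to $(W\times X)\cup(X\times V)$, since this set contains $V\times V$ and $W\times W$. So $[\eta]=\epsilon^{-1}\Delta[\xi]$, and \eqref{E: rel} is the Friedman--McClure product. Over $U_1$ it is the ordinary cap product, for which $1$ acts as the identity.
\end{proof}

We take \eqref{E: BM} as the definition of this product on Borel--Moore homology.

\begin{proof}[Proof of Theorem \ref{T: A}(1)]
By Proposition \ref{P: local}, $\IC{\bar q}$ has stalks $\leq D\bar q+1\leq\bar s-\bar r+1$. Apply Proposition \ref{P: FM} and Theorem \ref{T: unique}.
\end{proof}

\subsection{The blown-up cap product}\label{S: blown}

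Let $R$ be arbitrary again. A simplex $\tau$ is \emph{filtered} if each $\tau^{-1}(X^j)$ is empty or an initial face. Let $\mathfrak C^{\bar r}_*(U;\mc E)\subset I^{\bar r}S_*(U;\mc E)$ consist of the intersection chains made of filtered simplices. For constant coefficients the inclusion is a quasi-isomorphism \cite[Theorem B]{CSTinv}. We need the same fact for local coefficients.

\begin{lemma}
The inclusion $\mathfrak C^{\bar r}_*(-;\mc E)\to I^{\bar r}S_*(-;\mc E)$ is a quasi-isomorphism of chain systems.
\end{lemma}

\begin{proof}
Condition (a) is clear. Form the operators in the proof of Lemma \ref{L: operators} for a cover $\{U,V\}$, but with each $\Lambda_\tau$ the trivial triangulation. They are admissible and preserve filtered simplices, and $g$ is barycentric subdivision. After finitely many applications of $g$, a given chain consists of small simplices. One more application of $g=g_1+g_2$ puts it in $\mathfrak C^{\bar r}_*(U)+\mathfrak C^{\bar r}_*(V)$. As $h$ preserves this subcomplex, (b) follows.

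The cone operator $C$ in the proof of Proposition \ref{P: local} also preserves filtered simplices. Let $U$ be a distinguished neighborhood and $a=D\bar r(Z)$. For both complexes, the homology of $U$ is that of $U-Z$ in degrees $\leq a$, by the dimension count in that proof, and it vanishes in higher degrees, by $C$. Both complexes have Mayer--Vietoris sequences and commute with directed unions, and they are equal over $U_1$. So King's Mayer--Vietoris induction \cite[Theorem 5.1.4]{Book} shows that the inclusion is a quasi-isomorphism on every open set. This also gives (c).
\end{proof}

Let $\widetilde N^*_{\bar a}$ be the presheaf of blown-up cochains \cite{CSTblown}, with cohomology $\mathscr H^*_{\bar a}$. By \cite[Section 2]{CSTsheaf}, its sheafification $\widetilde{\mc N}^*_{\bar a}$ is a Deligne sheaf of perversity $\bar a$, and $\sigma:\mathscr H^*_{\bar a}(U)\to\HH^*(U;\widetilde{\mc N}^*_{\bar a})$ is an isomorphism.\footnote{That paper fixes a principal ideal domain. The proofs of these two statements use only softness and the results of \cite{CSTblown} on small cochains, products with $\R$, and cones, which hold over any commutative ring.}

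The blown-up cap product \cite[Propositions 6.6 and 6.7]{CSTblown} is defined one simplex at a time. For a filtered simplex $\tau$, the chain $\omega\cap\tau$ is an explicit combination of faces of $\tau$, with coefficients that depend only on the value of $\omega$ on $\tau$. The Leibniz rule holds on each simplex, modulo faces in $\Sigma$. If $\omega$ is $\bar a$-allowable and $\tau$ is $\bar r$-allowable, then the faces that occur are $(\bar a+\bar r)$-allowable. Over $U_1$ the formula is the classical one. Restricting coefficients from $\tau$ to its faces, we obtain a local cap product
\[
\widetilde N^*_{\bar a}(U)\otimes\mathfrak C^{\bar r}_*(U;\mc E)\to\mathfrak C^{\bar s}_*(U;\mc E),\qquad\bar s\geq\bar a+\bar r,
\]
for every $R$ and $\mc E$.

\begin{proof}[Proof of Theorem \ref{T: B}(1) and (2)]
Part (1) is Proposition \ref{P: local}. Existence and uniqueness in part (2) follow from Theorem \ref{T: unique}. For the two comparisons, apply Remark \ref{R: compare} to the unique isomorphism of Deligne sheaves $\widetilde{\mc N}^*_{D\bar p}\to\hIC{\bar p}$ and to $\kappa:\hIC{\bar p}\to\IC{\bar p}$.
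\end{proof}

For a Dedekind domain there are natural maps
\[
\widetilde N^*_{D\bar q}(U)\xrightarrow{\ \chi\ }\Hom(\mathfrak C_*^{\bar q}(U),R)\xleftarrow{\ \simeq\ }I_{\bar q}S^*(U),
\]
which preserve $1$; see \cite[Section 13]{CSTblown} and \cite[Section 5.1]{FM}. They induce $\tilde\chi:\mathscr H^*_{D\bar q}(X)\to I_{\bar q}H^*(X)$. Remark \ref{R: compare} gives the following.

\begin{corollary}
Whenever the Friedman--McClure product $\tilde\chi(\omega)\cap\xi$ is defined, it equals the blown-up product $\omega\cap\xi$.\qed
\end{corollary}

\section{Poincar\'e duality via sheaf maps}\label{S: duality}

The Deligne sheaf $\IS{\bar a}(\mc O)$ has coefficients $\mc O\otimes\mc O=R$. We call the section $1$ of this local system the \emph{orientation class}. The constant sheaf $R$ has stalks $\leq\bar0$, so by Lemma \ref{L: rigid} the orientation class extends uniquely to a morphism $R\to\IS{\bar0}(\mc O)$. By Proposition \ref{P: chains}, this is a class
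\[
\Gamma\in I^{\bar0}H^\infty_n(X;\mc O).
\]
For compact $K$, let $\Gamma_K\in I^{\bar0}H_n(X,X-K;\mc O)$ be its image. When $X$ is $R$-oriented we replace $\mc O$ by the constant system $R$. Then the $\Gamma_K$ are the usual fundamental classes \cite[Theorem 8.1.18]{Book}, which are also determined by the orientation of $U_1$.

Given a local cap product of type $(\bar0,\bar a;\mc O)$ on $A$, we define
\begin{align*}
\PD&:H^i(A(X))\to I^{\bar a}H^\infty_{n-i}(X;\mc O),&\alpha&\mapsto(-1)^{in}\alpha\cap\Gamma,\\
\PD&:\varinjlim_KH^i(A(X,X-K))\to I^{\bar a}H_{n-i}(X;\mc O),&\alpha&\mapsto(-1)^{in}\alpha\cap\Gamma_K.
\end{align*}
We regard $\sigma'$ as taking values in $\HH^i(X;\IS{\bar a}(\mc O))=\HH^{i-n}(X;\mc S^{\bar a}(\mc O))$, or in its compactly supported version.

\begin{theorem}\label{T: duality}
Suppose that $A$ carries a local cap product of type $(\bar0,\bar a;\mc O)$ and that $\mc A$ has stalks $\leq\bar a+1$. Then there is a unique morphism $\OO:\mc A\to\IS{\bar a}(\mc O)$ that takes $1$ to the orientation class, and
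\[
\sigma'\circ\PD=\OO\circ\sigma
\]
with both closed and compact supports.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{L: rigid}. We use the notation of the proof of Theorem \ref{T: sheafify}. Choose a cycle $\gamma\in F^\infty_n$ that represents $\Gamma$, and regard it as a global section of $\mc F$. Evaluation on $\gamma$ gives
\[
\mathrm{ev}:\mc T\to\mc J[-n],\qquad f\mapsto(-1)^{|f|n}f(\gamma).
\]
As $\gamma$ is a cycle, $\mathrm{ev}(df)=(-1)^nd(\mathrm{ev}f)$, so this is a chain map of sheaves. Since $\mu$ is unital, $\mathrm{ev}\circ\mu$ takes $1$ to the orientation class. We put $\OO=\mathrm{ev}\circ\mu$.

Let $\alpha\in A^i(X)$ be a cocycle. Then $\mu(\sigma\alpha)$ is represented by $\lambda(\alpha)$, and $\mathrm{ev}(\lambda(\alpha))=(-1)^{in}\alpha\cap\gamma$. This proves the formula with closed supports.

Now let $\alpha\in A^i(X,V)$ be a cocycle, with $K=X-V$ compact, and write $\lambda(\alpha)=f+db$ as in \eqref{E: key}. Then $\OO(\sigma\alpha)$ is represented by $(-1)^{in}f(\gamma)$, which is supported in $K$. Lift the component of $\gamma$ in $F(X,V)$ to $\xi\in F(X)$. Then $\xi$ represents $\Gamma_K$, and $\xi$ and $\gamma$ have the same germs along $K$. Since $f$ vanishes on $\mc F_V$, we have $f(\xi)=f(\gamma)$. Also, $\xi$ defines a compactly supported cycle of $\mc F/\mc F\langle V\rangle$. Therefore
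\[
\alpha\cap\xi=f(\gamma)+d(b(\xi))\quad\text{in }\Gamma_c(X;\mc J),
\]
which proves the formula with compact supports.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T: A}(2) and \ref{T: B}(3)]
Take $\bar a=D\bar p$. For the first theorem, use $A=I_{\bar p}S^*$ and the product of Proposition \ref{P: FM}, with $\bar q=\bar p$, $\bar r=\bar0$, and $\bar s=D\bar p$. For the second, use $A=\hI_{\bar p}S^*$ and any local cap product. The diagrams commute by Theorem \ref{T: duality}.

By Proposition \ref{P: local} and \eqref{E: Deligne}, $\OO$ is a morphism of Deligne sheaves of the same perversity that is invertible over $U_1$. So it is invertible. The vertical maps are isomorphisms by Propositions \ref{P: chains} and \ref{P: descent}. Hence $\PD$ is an isomorphism too.
\end{proof}

Theorem \ref{T: duality} also applies to $A=\widetilde N^*_{\bar a}$. So the blown-up duality isomorphisms of \cite{CSTpd,ST} are induced by $\OO$ as well.

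\section{Two obstructions}\label{S: sharp}

It is known from examples that duality can fail for $I_{\bar p}S^*$ when the links have torsion \cite{GS,CSTsing,ST}. The next theorem shows that, for every space that is not locally torsion free, the comparison problem itself has no solution.

\begin{theorem}\label{T: sharp}
Let $R$ be a Dedekind domain. The following are equivalent.
\begin{enumerate}
\item $X$ is locally $(\bar p,R)$-torsion free.
\item $\kappa:\hI_{\bar p}H^*(U)\to I_{\bar p}H^*(U)$ is an isomorphism for all open $U$.
\item $I_{\bar p}S^*$ admits a local cap product of type $(\bar0,D\bar p;\mc O)$.
\item Some morphism $\IC{\bar p}\to\IS{D\bar p}(\mc O)$ in $D(X)$ takes $1$ to the orientation class.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P: local} shows that (1) implies (2), and that under (2) the complex $\IC{\bar p}$ has stalks $\leq D\bar p$. So (2) implies (3) by Theorem \ref{T: unique}. Theorem \ref{T: duality} shows that (3) implies (4).

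Given a morphism as in (4), form the composite
\[
\IC{\bar p}\to\IS{D\bar p}(\mc O)\xrightarrow{\ \OO^{-1}\ }\hIC{\bar p}\xrightarrow{\ \kappa\ }\IC{\bar p}.
\]
It is the identity over $U_1$. The complex $\IC{\bar p}$ has stalks $\leq D\bar p+1$ and costalks $\geq D\bar p+2$, so by Lemma \ref{L: rigid} the composite is the identity. Thus $\IC{\bar p}$ is a retract of a complex with stalks $\leq D\bar p$, and it has stalks $\leq D\bar p$ itself. Now (1) follows from Proposition \ref{P: local}.
\end{proof}

For example, let $X$ be the suspension of $\R P^3$, let $R=\Z$, and let $\bar p=D\bar p=1$ at both cone points. The only torsion in $I^{\bar p}H_*(X)$ is $\Z/2$ in degree $1$. In $I_{\bar p}H^*(X)$ it reappears in degree $2$. In $\hI_{\bar p}H^*(X)$ it appears in degree $3$, as duality requires.

Our morphism $\mu$ was defined by inverting a quasi-isomorphism. Friedman and McClure ask in \cite[Remark 1.2]{FM} whether the cap product can be realized by a sheaf map on global sections. For chain maps between their two complexes, the answer is no.

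\begin{proposition}\label{P: strict}
Let $X$ be nonempty and $R$-oriented, with $n\geq1$. No chain map of sheaves $\phi:\IC{\bar p}\to\IS{D\bar p}$ takes $1$ to a representative of the orientation class.
\end{proposition}

\begin{proof}
Suppose that $\phi$ does so, and fix $x\in U_1$. The germ $\phi(1)_x$ generates $H_n(X,X-x;R)$. Since $H_n(\{x\})=0$, some nonconstant simplex $\tau$ through $x$ has nonzero coefficient in this germ. Choose a path in $|\tau|\cap U_1$ from $x$ to a point $y\neq x$, where $|\tau|$ is the image of $\tau$.

A section of the sheaf of $n$-chains over $U_1$ is locally represented by a chain. So the coefficient of $\tau$ in its germ at $z$ is a locally constant function of $z\in|\tau|\cap U_1$. In particular the coefficients at $x$ and $y$ are equal.

Over $U_1$, the sheaf of $0$-cochains is the sheaf of all functions to $R$. Write $1=u+v$, where $u$ vanishes near $x$ and $v$ vanishes near $y$. The coefficient of $\tau$ in $\phi(u)_x$ is zero. Its coefficient in $\phi(v)_x$ equals that in $\phi(v)_y$, which is zero. This contradicts the choice of $\tau$.
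\end{proof}

\section{Products and Verdier duality}\label{S: products}

We end with counterparts of Theorems 1.3 and 1.4 of \cite{FM}. Let $\tilde\psi$ denote the Goresky--MacPherson product on the sheaves of intersection chains of an oriented pseudomanifold, and let $\pitchfork$ denote the PL intersection product of \cite{GM1}, with the signs of \cite{Fpl}.

\begin{corollary}
Let $R$ be a Dedekind domain and $D\bar r\geq D\bar p+D\bar q$. Suppose that $X$ is $R$-oriented and locally torsion free for $\bar p$, $\bar q$, and $\bar r$. Then for $\alpha\in I_{\bar p}H^*(X)$ and $\beta\in I_{\bar q}H^*(X)$, with $\alpha\cup\beta\in I_{\bar r}H^*(X)$, we have
\[
\sigma'\PD(\alpha\cup\beta)=\tilde\psi(\sigma'\PD\alpha\otimes\sigma'\PD\beta).
\]
If in addition $X$ is compact and PL and $R=\Z$, then $\PD\circ\cup={\pitchfork}\circ(\PD\otimes\PD)$, with the Koszul sign convention.
\end{corollary}

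\begin{proof}
By \cite[Theorem 5.1]{FM}, which is stated for Dedekind domains, the cup product is induced by a morphism $\tilde\cup:\IC{\bar p}\otimes^L\IC{\bar q}\to\IC{\bar r}$ that is multiplication over $U_1$. Lemma \ref{L: rigid} gives $\OO\circ\tilde\cup=\tilde\psi\circ(\OO\otimes\OO)$. The first formula now follows from Theorem \ref{T: A}.

It remains to compare $\tilde\psi$ with $\pitchfork$. This is the lower cube of \cite[Theorem 1.3]{FM}, whose proof involves neither cochains nor cap products. It uses four facts: the naturality of the chain-level product of \cite[Theorem 1.1]{Fpl} under restriction, the natural quasi-isomorphisms between PL and singular chains, the softness and flatness of the PL chain sheaves, and Lemma \ref{L: rigid}. The first two are proved over $\Z$, and over $\Z$ the PL chain sheaves are soft and torsion free. So that proof applies, with the same signs.
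\end{proof}

Now let $R$ and $X$ be arbitrary. Let $R\to I^*$ be an injective resolution, let $\mc K$ be as in the proof of Theorem \ref{T: unique}, and write $\mc S^{\bar p}=\mc S^{\bar p}(R)$. As in \cite[Section V.7]{Bo}, the Verdier dual $\mc D\mc S^{\bar p}=\mc D(\IS{\bar p})[-n]$ is the complex of flabby sheaves
\[
U\mapsto\Hom^*(\Gamma_c(U;\mc S^{\bar p}\otimes\mc K),I^*).
\]
By Proposition \ref{P: chains}, restriction to intersection chains gives a quasi-isomorphism, on every open set,
\[
e:\mc D\mc S^{\bar p}(U)\to P(U):=\Hom^*(I^{\bar p}S_*(U;R),I^*).
\]
For a distinguished neighborhood, \eqref{E: cone} shows that $I^{\bar p}H_j(U,U-Z)=0$ for $j\leq D\bar p(Z)+1$. So $\mc D\mc S^{\bar p}$ has costalks $\geq D\bar p+2$. Over $U_1$ it is the constant sheaf generated by the augmentation. By Lemma \ref{L: rigid}, there is a unique morphism
\[
v:\IS{D\bar p}(\mc O)\to\mc D\mc S^{\bar p}
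\]
that takes the orientation class to the augmentation. This is the duality morphism of \cite[Section 5.3]{GM2}, normalized in this way. We again write $\kappa:\hI_{\bar p}S^*\to P$ for evaluation on intersection chains.

\begin{corollary}
For all $R$, $X$, and $\bar p$, we have $e\circ v\circ\sigma'\circ\PD=\kappa$ on $\hI_{\bar p}H^*(X;R)$. If $R$ is a Dedekind domain and $X$ is $R$-oriented and locally $(\bar p,R)$-torsion free, then $H^*(P(X))=I_{\bar p}H^*(X;R)$, and $e\circ v\circ\sigma'$ is the inverse of the Friedman--McClure duality isomorphism.
\end{corollary}

\begin{proof}
The presheaf maps $\kappa$ and $e$ give a morphism $e^{-1}\kappa:\hIC{\bar p}\to\mc D\mc S^{\bar p}$ that takes $1$ to the augmentation. By Lemma \ref{L: rigid}, it equals $v\circ\OO$. Take hypercohomology and apply Theorem \ref{T: B}(3). In the Dedekind case the intersection chains are projective, which identifies $H^*(P(X))$. The map $\kappa$ is then an isomorphism by Proposition \ref{P: local}, and it is compatible with the cap products by Theorem \ref{T: B}(2).
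\end{proof}

\end{document}
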